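\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\tp}{\mathbf{t}}
\newcommand{\aaa}{\mathtt{a}}
\newcommand{\bbb}{\mathtt{b}}
\newcommand{\eee}{\mathtt{e}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\uuu}{\mathtt{u}}
\newcommand{\vvv}{\mathtt{v}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\barf}{\overline{f}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dima}{dim_A}

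\title[Pointwise Assouad spectrum with overlaps]{The pointwise Assouad spectrum of self-similar measures with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the pointwise Assouad dimension of equicontractive self-similar measures on the line with overlaps, including biased Bernoulli convolutions. For every digit set, every contraction ratio outside a set of zero Hausdorff dimension, and all non-uniform weights, we determine the Hausdorff dimension of the sublevel sets at all exponents other than the left endpoint of the spectrum. Below an explicit critical exponent, the level sets and the sublevel sets have the same dimension as under the open set condition. If the measure has similarity dimension greater than one and some weight exceeds the contraction ratio, the spectrum jumps at the exponent one, and so is not given by the Legendre transform of the $L^q$-spectrum.
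\end{abstract}

\maketitle

\section{Introduction}

Many arguments in analysis compare the masses of two concentric balls, and need the comparison to hold for every pair of radii. For a given measure, the quality of such a comparison varies from point to point. It is recorded by the \emph{pointwise Assouad dimension} of Anttila \cite{Ant},
\[
\dima(\mu,x)=\inf\Big\{\alpha>0\colon \exists C\ \forall\, 0<r<r',\ \frac{\mu(B(x,r'))}{\mu(B(x,r))}\le C\Big(\frac{r'}{r}\Big)^{\alpha}\Big\}.
\]
This number is finite exactly when $\mu$ is doubling at $x$. Its multifractal analysis concerns the sets
\begin{align*}
D_\alpha^\A&=\{x\in\operatorname{spt}\mu\colon \dima(\mu,x)=\alpha\},\\
U_\alpha^\A&=\{x\in\operatorname{spt}\mu\colon \dima(\mu,x)\le\alpha\}.
\end{align*}
Anttila and Suomala \cite{AS} computed their Hausdorff dimensions for self-similar measures with the open set condition (OSC), and asked what happens under weaker separation. We address this question for equicontractive measures on the line. The best known of these are the Bernoulli convolutions, and for them our main result shows a phenomenon which does not occur under the OSC.

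\begin{theorem}\label{thm:bernoulli}
There is a set $\EE\subset(0,1)$ with $\dimh\EE=0$ such that the following holds whenever $\lambda\notin\EE$ and $p^p(1-p)^{1-p}<\lambda<p<1$. Let $\mu$ be the distribution of $\sum_n i_n\lambda^{n-1}$, where the $i_n\in\{0,1\}$ are independent and equal to $1$ with probability $p$.
\begin{enumerate}
\item If $0<t<1$ and $\alpha=\big(t\log p+(1-t)\log(1-p)\big)/\log\lambda<1$, then
\[
\dimh D_\alpha^\A=\dimh U_\alpha^\A=\frac{t\log t+(1-t)\log(1-t)}{\log\lambda}.
\]
\item The spectrum is discontinuous: $\lim_{\alpha\uparrow1}\dimh U_\alpha^\A<1=\dimh D_1^\A$.
\end{enumerate}
\end{theorem}

For the general statement, let $\Lambda\subset\R$ be a set of $m\ge2$ digits, let $0<\lambda<1$, and put $\varphi_i(x)=\lambda x+i$ for $i\in\Lambda$. Let $X$ be the attractor, and let $\mu=\sum_ip_i\varphi_i\mu$ be the self-similar measure of a positive probability vector $\pp$. As in \cite{AS}, we exclude the degenerate case of uniform $\pp$. The similarity dimensions of $X$ and $\mu$ are
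\[
s=\frac{\log m}{-\log\lambda}\qquad\text{and}\qquad h=\frac{\sum_ip_i\log p_i}{\log\lambda}.
\]
Let $\alpha_{\min}<\alpha_{\max}$ be the extreme values of $\log p_i/\log\lambda$. Define $\tau(q)$ by $\sum_ip_i^q\lambda^{\tau(q)}=1$, and for $\alpha_{\min}\le\alpha\le\alpha_{\max}$ put
\[
f(\alpha)=\inf_{q\in\R}\big(q\alpha+\tau(q)\big),\qquad \barf(\alpha)=\max_{\beta\le\alpha}f(\beta).
\]
Under the OSC, $f$ is the multifractal spectrum of the pointwise dimension \cite{CM}, and \cite{AS} shows that $\dimh D^\A_\alpha=\dimh U_\alpha^\A=\barf(\alpha)$ for $\alpha_{\min}\le\alpha<\alpha_{\max}$. With overlaps, there is a critical exponent
\[
\alpha_c=\begin{cases}
\sup\{\alpha\le\alpha_{\max}\colon \barf(\alpha)<1\},&\text{if }h<1,\\
1,&\text{if }h\ge1.
\end{cases}
\]
We write $g\asymp g'$ if $g/g'$ is bounded away from zero and infinity.

\begin{theorem}\label{thm:main}
For every $\Lambda$ there is a set $\EE\subset(0,1)$ with $\dimh\EE=0$ such that the following holds for all $\lambda\in(0,1)\setminus\EE$ and all non-uniform $\pp$.
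\begin{enumerate}
\item If $\alpha_{\min}<\alpha<\alpha_c$, then
\[
\dimh D_\alpha^\A=\dimh U_\alpha^\A=\barf(\alpha).
\]
Moreover, the set $R_\alpha$ of points $x$ at which $\mu(B(x,r))\asymp r^\alpha$ for $0<r\le1$ has Hausdorff dimension $f(\alpha)$.
\item If $\alpha\ge\alpha_c$, then $\dimh U_\alpha^\A=\dimh X=\min\{1,s\}$.
\item If $\alpha<\min\{\alpha_{\min},\alpha_c\}$, then $U_\alpha^\A=\emptyset$.
\end{enumerate}
\end{theorem}

If $s<1$, then $\alpha_c=\alpha_{\max}$, so the formula of \cite{AS} survives on the whole interval $(\alpha_{\min},\alpha_{\max})$. If $\alpha_{\min}<1<h$, the spectrum jumps from $f(1)<1$ to $1$ at $\alpha=1$. In that case the $L^q$-spectrum of $\mu$ equals $1-q$ on $[0,1]$ and $\max\{1-q,\tau(q)\}$ for $q>1$, see \cite{BF,Shm19}. Its Legendre transform over $q\ge0$ is continuous at $\alpha=1$ and equals $1$ there. It is therefore strictly larger than $\dimh U_\alpha^\A$ on an interval to the left of $1$.

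The multifractal analysis of the ordinary pointwise dimension in the presence of overlaps has a long history. Feng \cite{Feng} proved the multifractal formalism at the points $q\ge1$ where the $L^q$-spectrum is differentiable, Feng and Lau \cite{FL} treated the weak separation condition, and Jordan, Shmerkin and Solomyak \cite{JSS} studied typical Bernoulli convolutions. Building on Hochman \cite{Hoc} and Shmerkin \cite{Shm19}, Barral and Feng \cite{BF} obtained the increasing part of the spectrum under exponential separation, except on the interval created by a phase transition of the $L^q$-spectrum. For $s<1$, B\'ar\'any, Simon and \'Spiewak \cite{BSS} obtained the whole spectrum for typical parameters. Theorem \ref{thm:main} includes the phase transition interval and, when $s<1$, the exponents on the decreasing part of $f$.

These works, like the recent proofs of the exact overlaps conjecture \cite{KK,OAI}, describe $\mu(B(x,r))$ up to a factor $r^{o(1)}$. The pointwise Assouad dimension cannot absorb such a factor. A subexponential number of cylinders may stay close to $x$ for a long time and then leave within a few scales, and this can make $\dima(\mu,x)$ infinite. Finer control of overlaps is available from the transversality method, for almost every parameter in a transversal family with $s<1$, see \cite{PSS,SX}. We assume neither transversality nor $s<1$. For a Bernoulli convolution with $\lambda>1/2$, a typical point lies in exponentially many cylinders of each generation, and our task is to find many points at which a single cylinder nevertheless carries a fixed proportion of the mass at every scale.

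The paper is organised as follows. Section \ref{sec:prelim} introduces our Diophantine condition on $\lambda$. Section \ref{sec:moments} proves an $L^q$-estimate restricted to sets of small Assouad dimension, which avoids the phase transition. Applied to the sublevel sets themselves, it gives the upper bounds. In Section \ref{sec:lower} we show that the cylinders which compete with a random cylinder are exponentially negligible. The main idea is that, after a sparse arithmetic progression of digits is hidden, there are still very few possible competitors, and the hidden digits then rule out each of them. As in \cite{AS}, the lower bounds come from Moran sets built out of type classes.

\section{Preliminaries}\label{sec:prelim}

From now on, logarithms are taken to the base $1/\lambda$. A set is \emph{$r$-separated} if distinct points in it are at distance at least $r$.

\subsection{Self-similar sets and measures}
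After an affine change of coordinates, $0\in\Lambda\subset[0,1-\lambda]$, so that $X\subset[0,1]$. For a word $\aaa=a_1\cdots a_n$ with real letters, put $S(\aaa)=\sum_j a_j\lambda^{j-1}$. For $\iii\in\Lambda^\N$ let $\pi(\iii)=\lim_nS(\iii|_n)$. If $\aaa\in\Lambda^n$, then $0\le S(\aaa)\le1-\lambda^n$ and $\varphi_\aaa(X)\subset[S(\aaa),S(\aaa)+\lambda^n]$. In particular, for $\bbb\in\Lambda^n$ and $j\le n$,
\begin{equation}\label{eq:prefix}
|S(\bbb)-x|\le3\lambda^n\quad\Longrightarrow\quad|S(\bbb|_j)-x|\le3\lambda^j.
\end{equation}
Given positive weights $(w_i)_{i\in\Lambda}$, not necessarily summing to one, we write $w_\bbb=w_{b_1}\cdots w_{b_n}$ and
\[
M_n(x)=\sum\{w_\bbb\colon\bbb\in\Lambda^n,\ |S(\bbb)-x|\le3\lambda^n\}.
\]
If $w=\pp$, then $\mu(B(x,\lambda^n))\le M_n(x)$. If $Y$ is $\lambda^n$-separated, each word is counted in $M_n(x)$ for at most seven $x\in Y$. Hence
\begin{equation}\label{eq:smallq}
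\sum_{x\in Y}M_n(x)^q\le7\Big(\sum_iw_i^q\Big)^n\qquad\text{for }0<q\le1.
\end{equation}

\subsection{Method of types}
The \emph{type} $\xi(\aaa)$ of $\aaa\in\Lambda^n$ is its vector of digit frequencies. For a probability vector $\tp$, let
\[
H(\tp)=-\sum_it_i\log t_i,\qquad H_\pp(\tp)=-\sum_it_i\log p_i.
\]
Thus $p_\aaa=\lambda^{nH_\pp(\xi(\aaa))}$. At most $(n+1)^m$ types occur in $\Lambda^n$, and the number of words of any such type $\tp$ lies between $(n+1)^{-m}\lambda^{-nH(\tp)}$ and $\lambda^{-nH(\tp)}$, see \cite[Chapter 2]{CK}.

Put $\pp^{(q)}=(p_i^q\lambda^{\tau(q)})_i$ and $\alpha(q)=H_\pp(\pp^{(q)})$. The following facts are standard \cite{CM}. The map $q\mapsto\alpha(q)$ is a decreasing bijection from $\R$ onto $(\alpha_{\min},\alpha_{\max})$, and
\[
f(\alpha(q))=H(\pp^{(q)})=q\alpha(q)+\tau(q).
\]
The function $f$ increases up to $\alpha(0)$, where it equals $s$. Also $\alpha(1)=f(\alpha(1))=h$, and $f(\alpha)<\alpha$ for $\alpha\ne h$.

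\subsection{Separation conditions}
For a finite set $D\subset\R$, we call $(\lambda,D)$ \emph{exponentially separated} if there is $c>0$ such that $|S(\aaa)-S(\bbb)|\ge c^n$ for all $n$ and all distinct $\aaa,\bbb\in D^n$. Let $\Delta=\Lambda-\Lambda$, and note that $\Lambda\subset\Delta$. Our hypothesis replaces the degree of a polynomial by its number of terms.
\begin{itemize}
\item[(F)] There is $K\ge1$ such that $|P(\lambda)|\ge\lambda^{Kk}$ for every polynomial $P$ with coefficients in $\Delta+\Delta$, with $P(0)\ne0$, and with exactly $k$ non-zero coefficients.
\end{itemize}
This condition is invariant under affine changes of $\Lambda$. It implies that $(\lambda,\Delta)$ and $(\lambda,\Lambda)$ are exponentially separated, with $c=\lambda^{K+1}$. The next lemma is a variant of the estimate for exceptional parameters in \cite{Hoc}.

\begin{lemma}\label{lem:exceptional}
For fixed $\Lambda$, the set of $\lambda\in(0,1)$ for which \textup{(F)} fails has Hausdorff dimension zero.
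\end{lemma}

\begin{proof}
Fix $b<b'<1$. The polynomials in (F) are uniformly bounded on $|z|\le b'$, and $|P(0)|$ is bounded below. By Jensen's formula, each has at most $d=d(\Lambda,b')$ zeros $z_j$ in $|z|<b'$. Dividing by the Blaschke product of these zeros and applying Harnack's inequality gives $|P(z)|\ge c\prod_j|z-z_j|$ on $|z|\le b$, with $c>0$ independent of $P$. So for small $\eps$, the set $\{\lambda\le b\colon|P(\lambda)|\le\eps\}$ is covered by $d$ intervals of length $C\eps^{1/d}$.

Fix $K_0$ and suppose that (F) fails at $\lambda\le b$. For each integer $K\ge K_0$, take $P$ with $k$ terms and $|P(\lambda)|<\lambda^{Kk}$, and discard its terms of degree at least $n=Kk$. This gives, for arbitrarily large $n$, a polynomial $P_n$ of degree less than $n$ with $P_n(0)\neq0$, with at most $n/K_0$ terms, and with $|P_n(\lambda)|\le Cb^n$. There are at most $e^{\eta n}$ such polynomials, where $\eta\to0$ as $K_0\to\infty$. Hence the exceptional $\lambda\le b$ form a set of dimension at most $d\eta/\ln(1/b)$. Let $K_0\to\infty$ and then $b\uparrow1$.
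\end{proof}

We use two theorems of Shmerkin. The first follows from his formula for $L^q$-dimensions by letting $q\to\infty$.

\begin{theorem}[{\cite[Theorem 6.6]{Shm19}}]\label{thm:shmerkin}
Let $(\lambda,D)$ be exponentially separated, and let $\nu$ be the associated self-similar measure with equal weights. For every $\sigma<\min\{1,\log\#D\}$ there is $C$ such that $\nu(B(x,r))\le Cr^\sigma$ for all $x\in\R$ and $0<r\le1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Shm14}}]\label{thm:ac}
For fixed $\Lambda$ and all $\lambda$ outside a set of Hausdorff dimension zero, $\mu$ is absolutely continuous for every $\pp$ with $h>1$.
\end{theorem}

Theorem \ref{thm:shmerkin} bounds the number of words near a point, as observed in \cite{BF}. We need a version which allows a few errors. For $W\subset D^N$, let $W^{k,\delta}$ be the set of words in $D^{kN}$ such that at most $\delta k$ of their $k$ consecutive blocks of length $N$ lie outside $W$.

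\begin{lemma}\label{lem:count}
Let $(\lambda,D)$ be exponentially separated, $\emptyset\ne W\subset D^N$, $0\le\delta<1$ and $\eps>0$. For all large $k$ and all $x\in\R$, writing $n=kN$,
\[
\#\{\bbb\in W^{k,\delta}\colon|S(\bbb)-x|\le3\lambda^n\}\le2^k(\#D)^{\delta n}\lambda^{-\eps n}\max\{1,\lambda^N\#W\}^k.
\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:shmerkin} to $(\lambda^N,S(W))$. Each $\bbb\in W^k$ with $|S(\bbb)-x|\le3\lambda^n$ contributes mass $(\#W)^{-k}$ to a ball $B(x,C\lambda^n)$. So for large $k$ there are at most $\lambda^{-\eps n}\max\{1,\lambda^N\#W\}^k$ such words, uniformly in $x$. In general, there are at most $2^k(\#D)^{\delta n}$ ways to choose the positions and the contents of the blocks outside $W$. Once these are chosen, replacing those blocks by a fixed element of $W$ is an injection into $W^k$ which changes $S$ by a constant.
\end{proof}

\section{Moment estimates and upper bounds}\label{sec:moments}

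In this section we only assume that $(\lambda,\Lambda)$ is exponentially separated.

\subsection{Moments on thin sets}
We call $E\subset\R$ \emph{$(C_0,R)$-thin} if, for all $y\in E$ and all integers $j,n\ge0$, every $\lambda^{j+n}$-separated subset of $E\cap B(y,\lambda^j)$ has at most $C_0R^n$ points. The Assouad dimension $\dima E$ of a bounded set $E$ is the infimum of the numbers $F\ge0$ such that $E$ is $(C_0,\lambda^{-F})$-thin for some $C_0$.

\begin{lemma}\label{lem:moment}
Let $(w_i)_{i\in\Lambda}$ be positive weights, let $q>1$ and $C_0,R\ge1$, and let
\[
\Theta>\Theta_0:=\max\Big\{\sum_iw_i^q,\ R\Big(\lambda\sum_iw_i\Big)^q\Big\}.
\]
There is $C$ such that $\sum_{x\in Y}M_n(x)^q\le C\Theta^n$ for every $n$, every $(C_0,R)$-thin set $E$ and every $\lambda^n$-separated $Y\subset E$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. The constants implied by $O(\eta)$ depend only on $\lambda$, $m$ and $q$.

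\emph{Step 1: Regular blocks.} Choose $r>0$ such that $|\tp-\tp'|\le r$ implies $|H(\tp)-H(\tp')|\le\eta$, where $|\cdot|$ is the Euclidean norm. Choose an integer $J\ge(\eta r)^{-2}$. Take $\ell_0$ so large that $7C_0(\ell+1)^m\le\lambda^{-\eta\ell}$ for all $\ell\ge\ell_0$. For $1\le j\le J$, let $\ell_j$ be a multiple of $\ell_{j-1}$, so large that Lemma \ref{lem:count} holds with $N=\ell_{j-1}$, $k=\ell_j/\ell_{j-1}$ and $\delta=\eps=\eta$ for every non-empty $W\subset\Lambda^{N}$. Call $\uuu\in\Lambda^{\ell_j}$ \emph{regular} if at most an $\eta$-proportion of its $\ell_{j-1}$-blocks $\vvv$ satisfy $H(\xi(\vvv))>H(\xi(\uuu))+\eta$.

By \eqref{eq:prefix}, we may assume that $n$ is a multiple of $\ell_J$, at the cost of a constant factor. For $\bbb\in\Lambda^n$, let $Q_j\in[0,1]$ be the mean of $|\xi(\uuu)|^2$ over the $\ell_j$-blocks $\uuu$ of $\bbb$. Then $Q_{j-1}-Q_j$ is the mean of $|\xi(\vvv)-\xi(\uuu)|^2$ over the $\ell_{j-1}$-blocks $\vvv$, where $\uuu$ is the $\ell_j$-block containing $\vvv$. For some $j$ this difference is at most $1/J\le\eta^2r^2$. By two applications of Markov's inequality, all but an $\eta$-proportion of the $\ell_j$-blocks of $\bbb$ are then regular.

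Thus $\Lambda^n$ is covered by at most $J2^{n/\ell_0}$ products $\GG_1\times\dots\times\GG_k$ of the following form. We have $n=k\ell$ with $\ell\in\{\ell_1,\dots,\ell_J\}$, at most $\eta k$ factors are equal to $\Lambda^\ell$, and the others are equal to the set $\GG_{\mathrm{reg}}$ of regular words in $\Lambda^\ell$.

\emph{Step 2: One block.} For $\GG\subset\Lambda^\ell$, define $M_\GG$ like $M_\ell$, but using only the words of $\GG$. Put
\[
\|\GG\|=\sup_Z\Big(\sum_{x\in Z}M_\GG(x)^q\Big)^{1/q},
\]
where $Z$ ranges over the $\lambda^\ell$-separated subsets of $\R$ with at most $C_0R^\ell$ points. This quantity is subadditive in $\GG$, and
\[
\|\Lambda^\ell\|^q\le7\Big(\sum_iw_i\Big)^{q\ell}\le7m^{q\ell}\Theta_0^\ell.
\]

Let $\ell=\ell_j$, let $\GG$ be the set of regular words of a given type $\tp$, and let $\omega$ be their common weight. Apply Lemma \ref{lem:count} to
\[
W=\{\vvv\in\Lambda^{\ell_{j-1}}\colon H(\xi(\vvv))\le H(\tp)+\eta\}.
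\]
Since $\#W\le\lambda^{-\ell_{j-1}(H(\tp)+2\eta)}$, we obtain
\[
\sup M_\GG\le\omega\,\lambda^{-O(\eta)\ell}\max\{1,\lambda^{(1-H(\tp))\ell}\}.
\]
If $H(\tp)\le1$, it follows that
\[
\|\GG\|^q\le(\sup M_\GG)^{q-1}\cdot7\omega\#\GG\le\lambda^{-O(\eta)\ell}\omega^q\#\GG\le\lambda^{-O(\eta)\ell}\Big(\sum_iw_i^q\Big)^\ell.
\]
If $H(\tp)>1$, we use the bound $\omega\lambda^{-\ell H(\tp)}=\prod_i(w_i/t_i)^{\ell t_i}\le(\sum_iw_i)^\ell$, which is the inequality of arithmetic and geometric means. It gives
\[
\|\GG\|^q\le C_0R^\ell(\sup M_\GG)^q\le\lambda^{-O(\eta)\ell}R^\ell\Big(\lambda\sum_iw_i\Big)^{q\ell}.
\]
Summing over the types, we get $\|\GG_{\mathrm{reg}}\|^q\le\lambda^{-O(\eta)\ell}\Theta_0^\ell$.

\emph{Step 3: Concatenation.} Fix one of the products from Step 1, and define $M^{(i)}$ like $M_{i\ell}$, using only the words of $\GG_1\times\dots\times\GG_i$. Put $Y_k=Y$, and let $Y_i$ be a maximal $\lambda^{i\ell}$-separated subset of $Y_{i+1}$. Assign each $x\in Y_{i+1}$ to a point $y\in Y_i$ with $|x-y|<\lambda^{i\ell}$. By thinness, each $y$ receives at most $C_0R^\ell$ points.

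If $x$ is assigned to $y$ and the word $\bbb\uuu$, with $|\uuu|=\ell$, is counted in $M^{(i+1)}(x)$, then $|S(\bbb)-y|\le(2+2\lambda^\ell)\lambda^{i\ell}\le3\lambda^{i\ell}$. Therefore
\[
M^{(i+1)}(x)\le\sum_\bbb w_\bbb\,M_{\GG_{i+1}}\big(\lambda^{-i\ell}(x-S(\bbb))\big),
\]
where $\bbb$ ranges over the words counted in $M^{(i)}(y)$. Apply Minkowski's inequality over the points assigned to $y$, and then sum over $y$. This gives
\[
\sum_{x\in Y_{i+1}}M^{(i+1)}(x)^q\le\|\GG_{i+1}\|^q\sum_{y\in Y_i}M^{(i)}(y)^q.
\]
The sum for $i=0$ is at most $7$, so by Step 2 the sum for $i=k$ is at most $7\lambda^{-O(\eta)n}\Theta_0^n$. Adding the products with Minkowski's inequality, we find that $\sum_{x\in Y}M_n(x)^q\le7J^q\lambda^{-O(\eta)n}\Theta_0^n$. It remains to take $\eta$ small.
\end{proof}

\subsection{Dimension of the sublevel sets}
A bound on $\dima(\mu,x)$ holds uniformly over all pairs of scales. This lets us estimate the Assouad dimension of the points satisfying it in terms of that same dimension.

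\begin{proposition}\label{prop:upper}
If $U_\alpha^\A\ne\emptyset$, then $\dimh U_\alpha^\A\le q\alpha+\tau(q)$ for all $0<q\le1$. If also $\alpha<1$, the same bound holds for all $q>0$.
\end{proposition}

\begin{proof}
Let $\beta>\alpha$, with $\beta<1$ if $\alpha<1$. Then $U_\alpha^\A$ is covered by countably many non-empty sets of the form
\[
E=\{x\in X\colon\mu(B(x,r))\ge c(r/r')^\beta\mu(B(x,r'))\text{ for all }0<r<r'\},
\]
with $c>0$. It suffices to prove that $\dimh E\le q\beta+\tau(q)$. We take $w=\pp$. For $q\le1$ the bound follows from \eqref{eq:smallq}, because $M_n(x)\ge c\lambda^{\beta n}$ on $E$.

Let $q>1$ and $\beta<1$. Put $F=\dima E$ and fix $F'>F$, so that $E$ is $(C_0,\lambda^{-F'})$-thin for some $C_0$. Let $y\in E$, and let $Y$ be a $\lambda^{j+n}$-separated subset of $E\cap B(y,\lambda^j)$. Let $\Pi>0$ be the total weight of the words $\bbb\in\Lambda^j$ with $|S(\bbb)-y|\le4\lambda^j$. For $x\in Y$ we have $\Pi\le\mu(B(x,6\lambda^j))$. By \eqref{eq:prefix},
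\[
c(\lambda^n/6)^\beta\,\Pi\le\mu(B(x,\lambda^{j+n}))\le\sum_\bbb p_\bbb M_n\big(\lambda^{-j}(x-S(\bbb))\big),
\]
where the sum is over the same words $\bbb$. Each set $\lambda^{-j}(E-S(\bbb))$ is $(C_0,\lambda^{-F'})$-thin. Minkowski's inequality and Lemma \ref{lem:moment} therefore give, for every $\eps>0$,
\[
\#Y\cdot\lambda^{q\beta n}\le C\lambda^{-n(\max\{\tau(q),F'-q\}+\eps)},
\]
with $C$ independent of $y$, $j$ and $n$. By the definition of $F$, letting $\eps\downarrow0$ and $F'\downarrow F$,
\[
F\le\max\{q\beta+\tau(q),\ F-q(1-\beta)\}.
\]
The second term is smaller than $F$, so $\dimh E\le F\le q\beta+\tau(q)$.
\end{proof}

\section{Multifractal analysis with overlaps}\label{sec:lower}

In Sections \ref{sec:neighbours} and \ref{sec:moran} we assume (F).

\subsection{Elimination of neighbours}\label{sec:neighbours}
Fix a block length $N$. We call $\bbb\in\Lambda^{kN}$ a \emph{neighbour} of $\aaa\in\Lambda^{kN}$ if their first blocks are different and $|S(\aaa)-S(\bbb)|\le3\lambda^{kN}$. The next proposition is the main step. It shows that a random word is exponentially unlikely to have a neighbour in any given family of block entropy less than one. Splitting the digits into residue classes is a familiar device for Bernoulli convolutions, see \cite{Shm14}. Holding back part of the randomness is the sprinkling idea from percolation theory.

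\begin{proposition}\label{prop:sprinkle}
For all $\sigma<1$ and $0<\kappa\le1/m$ there are $\gamma,\delta>0$ and $L\in\N$ with the following property. Let $N$ be a large multiple of $L$, and let $\emptyset\ne W\subset\Lambda^N$ satisfy $\#W\le\lambda^{-\sigma N}$. Then for all large $k$, and for every product probability measure $\nu$ on $\Lambda^{kN}$ whose marginals give each digit mass at least $\kappa$,
\[
\nu\{\aaa\colon\aaa\text{ has a neighbour in }W^{k,\delta}\}\le\lambda^{\gamma kN}.
\]
\end{proposition}

\begin{proof}
Choose $L$ with $\sigma+L^{-1}\log\#\Delta\le1$. Define $\gamma$ by $\lambda^{5\gamma}=(1-\kappa)^{1/(2KL)}$, and choose $\delta\in(0,1)$ with $\delta\log\#\Delta\le\gamma$. Assume that $2\le\lambda^{-\gamma N}$, and write $n=kN$.

Suppose that $\bbb$ is a neighbour of $\aaa$ and that they differ in $d$ positions. The first difference is among the first $N$ positions, so (F) gives $\lambda^{Kd}\le3\lambda^{n-N}$. For large $k$ this implies $d\ge n/(2K)$. Hence some residue class $I\subset\{1,\dots,n\}$ modulo $L$ contains at least $n/(2KL)$ of these positions. We fix $I$ and estimate the probability that $\aaa$ has such a neighbour $\bbb\in W^{k,\delta}$.

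Condition on the digits of $\aaa$ outside $I$, and let $\aaa^0$ be the word obtained from $\aaa$ by replacing its digits in $I$ by zeros. Let $W_I$ be the set of words in $\Delta^N$ which agree with some word of $W$ outside $I$. Then $\#W_I\le\#W(\#\Delta)^{N/L}\le\lambda^{-N}$. Consider the list
\[
\mathcal L=\{\eee\in W_I^{k,\delta}\colon|S(\eee)-S(\aaa^0)|\le3\lambda^n\}.
\]
It does not depend on the digits of $\aaa$ in $I$. By Lemma \ref{lem:count}, applied with $D=\Delta$ and $\eps=\gamma$, we have $\#\mathcal L\le\lambda^{-3\gamma n}$ for large $k$.

Given a neighbour $\bbb$ as above, put $\eee=\bbb-\aaa+\aaa^0$, computed letter by letter. Then $e_j=b_j$ for $j\notin I$, and $e_j=b_j-a_j\in\Delta$ for $j\in I$. Since $L$ divides $N$ and $S(\eee)-S(\aaa^0)=S(\bbb)-S(\aaa)$, we have $\eee\in\mathcal L$. Moreover, $\eee$ has at least $n/(2KL)$ non-zero letters in $I$, and
\begin{equation}\label{eq:admissible}
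a_j+e_j\in\Lambda\qquad\text{for all }j\in I.
\end{equation}
If $e_j\ne0$, then \eqref{eq:admissible} forbids either $a_j=\max\Lambda$ or $a_j=\min\Lambda$. So for each fixed $\eee$ with that many non-zero letters in $I$, the conditional probability of \eqref{eq:admissible} is at most $(1-\kappa)^{n/(2KL)}=\lambda^{5\gamma n}$. Summing over $\mathcal L$ and over the $L$ residue classes gives the bound $L\lambda^{2\gamma n}$, which is at most $\lambda^{\gamma n}$ for large $k$.
\end{proof}

\subsection{Moran sets with a dominant cylinder}\label{sec:moran}
Our building blocks are large separated subsets of type classes.

\begin{lemma}\label{lem:blocks}
Let $\tp$ be a rational probability vector with $H(\tp)<1$, and let $\eps>0$. There is $\ell$ such that for every large multiple $N$ of $\ell$ there is a set $V(\tp)\subset\Lambda^N$ of words of type $\tp$, whose values under $S$ are at mutual distance at least $3\lambda^N$, with $\#V(\tp)\ge\lambda^{-N(H(\tp)-\eps)}$.
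\end{lemma}

\begin{proof}
Choose $\ell$ such that $2\le\lambda^{-\eps\ell/3}$ and the set $W\subset\Lambda^\ell$ of words of type $\tp$ satisfies $\lambda^{-\ell(H(\tp)-\eps/3)}\le\#W\le\lambda^{-\ell}$. Let $N=k\ell$ with $k$ large. By Lemma \ref{lem:count} with $\delta=0$, at most $\lambda^{-2\eps N/3}$ words of $W^k$ have their value within $3\lambda^N$ of any given point. A maximal separated subset of $W^k$ is therefore large enough.
\end{proof}

We now construct large sets on which the measure of every ball is comparable to the weight of one cylinder.

\begin{proposition}\label{prop:moran}
Let $\QQ$ be a finite set of positive rational probability vectors. Assume one of the following.
\begin{enumerate}
\item[(a)] $s<1$.
\item[(b)] $\QQ$ lies in a sufficiently small neighbourhood of $\pp^{(q)}$, where $q>0$, $H(\pp^{(q)})<1$, and either $q\le1$ or $\alpha(q)<1$.
\end{enumerate}
For every $\eps>0$ there is $N$ such that for every sequence $(\tp_j)_{j\ge1}$ in $\QQ$ there is a compact set $\Omega\subset X$ with
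\[
\dimh\Omega\ge\liminf_{k\to\infty}\frac1k\sum_{j=1}^kH(\tp_j)-\eps
\]
and, uniformly in $x\in\Omega$ and $k\ge0$,
\begin{equation}\label{eq:dominant}
\mu(B(x,\lambda^{kN}))\asymp\lambda^{N\sum_{j=1}^kH_\pp(\tp_j)}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Constants.} In case (a), let $\sigma=s$, let $\kappa$ be the smallest coordinate of a vector in $\QQ$, and let $W=\Lambda^N$. Take $\gamma,\delta,L$ from Proposition \ref{prop:sprinkle}, and put $\eta=\gamma/2$.

In case (b), write $\alpha=\alpha(q)$, $\tau=\tau(q)$ and $H^*=H(\pp^{(q)})=q\alpha+\tau$. Fix $H^*<\sigma'<\sigma<1$, let $\kappa=\frac12\min_ip_i^{(q)}$, and take $\gamma,\delta,L$ from Proposition \ref{prop:sprinkle}. Let
\[
W=\{\uuu\in\Lambda^N\colon H(\xi(\uuu))\le\sigma'\}.
\]
For large $N$ we have $\#W\le\lambda^{-\sigma N}$. By Hoeffding's inequality there is $\zeta>0$ such that, for large $N$,
\begin{equation}\label{eq:LD}
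\sum_{\uuu\in\Lambda^N\setminus W}p_\uuu^q\lambda^{\tau N}\le\lambda^{\zeta N}.
\end{equation}
Choose $\beta>0$ and then $\eta>0$ so small that
\begin{equation}\label{eq:constants}
q\beta\le\zeta,\qquad\eta\le\gamma/2,\qquad(q+2)\eta\le q\beta\delta/2,
\end{equation}
and, if $q>1$, also $\eta+q\beta\le q(1-\alpha)$. The neighbourhood in (b) is the set of $\tp$ with $\min_it_i\ge\kappa$, $H(\tp)<1$, $|H(\tp)-H^*|\le\eta$ and $|H_\pp(\tp)-\alpha|\le\eta$.

In both cases, apply Lemma \ref{lem:blocks} to each $\tp\in\QQ$ with $\min\{\eta,\eps/2\}$ in place of $\eps$. Let $N$ be a large common multiple of $L$ and of the resulting integers $\ell$. Put $\rho=\lambda^N$ and $V_j=V(\tp_j)$. If two finite or infinite words in $V_1\times V_2\times\cdots$ of the same length first differ in block $i$, then
\begin{equation}\label{eq:separated}
\text{their values are at distance at least }2\rho^i.
\end{equation}

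\emph{Step 2: Crowded words are rare.} Call $\aaa\in\Lambda^{kN}$ \emph{crowded} if the total $\pp$-weight of its neighbours exceeds $2^{-k}p_\aaa$. We claim that there is $k_0$ such that, for all $k\ge k_0$ and all $j\ge0$, the proportion of crowded words in $\VV=V_{j+1}\times\dots\times V_{j+k}$ is at most $16^{-k}$. Write $n=kN$.

Let $\nu$ be the product measure under which the digits of the $i$th block have law $\tp_{j+i}$. Each word of $\VV$ has $\nu$-measure at least $\lambda^{\eta n}/\#\VV$. By Proposition \ref{prop:sprinkle}, the proportion of words of $\VV$ with a neighbour in $W^{k,\delta}$ is at most $\lambda^{(\gamma-\eta)n}\le32^{-k}$, if $N$ and then $k$ are large. This proves the claim in case (a).

In case (b) we must also control the neighbours outside $W^{k,\delta}$. We regard $\Lambda^N$ as a digit set for the ratio $\rho$, and give it the weights
\[
w_\uuu=p_\uuu\quad\text{for }\uuu\in W,\qquad w_\uuu=\lambda^{-\beta N}p_\uuu\quad\text{for }\uuu\notin W.
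\]
By \eqref{eq:LD} and \eqref{eq:constants}, $\sum w_\uuu^q\le2\rho^{-\tau}$. Also $\sum w_\uuu\le\rho^{-\beta}$. Let $M_k$ be the function of Section \ref{sec:prelim} for this system and these weights. By \eqref{eq:separated}, the set $S(\VV)$ is $\rho^k$-separated, and it is $(1,R)$-thin with respect to $\rho$, where $R=\rho^{-(H^*+\eta)}$. If $q>1$, then
\[
R\Big(\rho\sum w_\uuu\Big)^q\le\rho^{-(H^*+\eta)+q(1-\beta)}\le\rho^{-\tau}.
\]
Thus Lemma \ref{lem:moment} for $q>1$, or \eqref{eq:smallq} for $q\le1$, gives
\begin{equation}\label{eq:tilted}
\sum_{\aaa\in\VV}M_k(S(\aaa))^q\le C3^k\lambda^{-\tau n},
\end{equation}
with $C$ independent of $j$ and $k$.

Suppose that $\aaa\in\VV$ is crowded but has no neighbour in $W^{k,\delta}$. Each of its neighbours $\bbb$ then satisfies $w_\bbb\ge\lambda^{-\beta\delta n}p_\bbb$. Since $p_\aaa\ge\lambda^{(\alpha+\eta)n}$, we get
\[
M_k(S(\aaa))\ge2^{-k}\lambda^{(\alpha+\eta-\beta\delta)n}.
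\]
We also have $\#\VV\ge\lambda^{-(H^*-2\eta)n}$. By \eqref{eq:tilted} and \eqref{eq:constants}, the proportion of such words is at most
\[
C(3\cdot2^q)^k\lambda^{(q\beta\delta-(q+2)\eta)n}\le C\big(3\cdot2^q\lambda^{q\beta\delta N/2}\big)^k.
\]
This is at most $32^{-k}$ if $N$ and then $k$ are large, and the claim follows.

\emph{Step 3: Avoiding crowded words.} We use a potential function in the manner of Miller \cite{Mil}. Let $\uuu_1,\uuu_2,\dots$ be independent, with $\uuu_j$ uniformly distributed in $V_j$. For $\aaa\in V_1\times\dots\times V_i$, put
\[
\Phi(\aaa)=\sum_{j=0}^{i-1}\ \sum_{k\ge\max\{k_0,i-j\}}4^{j+k-i}\,\mathbb P\big(\uuu_{j+1}\cdots\uuu_{j+k}\text{ is crowded}\ \big|\ \uuu_1\cdots\uuu_i=\aaa\big).
\]
The empty word has $\Phi=0$. If $\Phi(\aaa)<1$, then no suffix of $\aaa$ consisting of $k\ge k_0$ blocks is crowded, and by Step 2,
\[
\mathbb E\,\Phi(\aaa\uuu_{i+1})\le\frac14\Phi(\aaa)+\sum_{k\ge1}4^{k-1}16^{-k}\le\frac13.
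\]
So at least half of the extensions of $\aaa$ by one block again have $\Phi<1$. Let $\Omega$ be the image under $\pi$ of the set of infinite words all of whose block prefixes have $\Phi<1$.

Distribute a unit mass on this tree by splitting it equally at each vertex. A vertex of depth $k$ receives mass at most $\prod_{j\le k}(2/\#V_j)$. By \eqref{eq:separated}, a ball of radius $\rho^k$ centred in $\Omega$ meets the image of only one such vertex. The mass distribution principle gives the stated bound on $\dimh\Omega$, provided that $N^{-1}\log2\le\eps/2$.

\emph{Step 4: Measures of balls.} Let $x=\pi(\iii)\in\Omega$, with $\iii$ in the tree. Let $k\ge k_0$ and $\aaa=\iii|_{kN}$. The right-hand side of \eqref{eq:dominant} is $p_\aaa$, and clearly $\mu(B(x,\rho^k))\ge p_\aaa$. Conversely, if $\bbb\in\Lambda^{kN}$ and $\varphi_\bbb(X)$ meets $B(x,\rho^k)$, then $|S(\aaa)-S(\bbb)|\le2\rho^k$.

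Suppose that such a word $\bbb$ first differs from $\aaa$ in block $j+1$, where $k-j\ge k_0$. Then the last $k-j$ blocks of $\bbb$ form a neighbour of the last $k-j$ blocks of $\aaa$, and the latter word is not crowded. For each $j$, these words $\bbb$ thus have total weight at most $2^{-(k-j)}p_\aaa$. The remaining words share their first $k-k_0$ blocks with $\aaa$, so their total weight is at most $(\min_ip_i)^{-k_0N}p_\aaa$. Summing over $j$ proves \eqref{eq:dominant} for $k\ge k_0$, and the case $k<k_0$ is trivial.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\EE$ be the union of the exceptional sets in Lemma \ref{lem:exceptional} and Theorem \ref{thm:ac}, and let $\lambda\notin\EE$.

We begin with (1). Let $\alpha=\alpha(q)\in(\alpha_{\min},\alpha_c)$. If $\alpha<1$, Proposition \ref{prop:upper} gives
\[
\dimh U_\alpha^\A\le\inf_{q'>0}\big(q'\alpha+\tau(q')\big)=\barf(\alpha).
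\]
If $\alpha\ge1$, then $h<1\le\alpha$. The infimum is then unchanged when it is restricted to $0<q'\le1$, so the same bound holds.

For the lower bound, we check that Proposition \ref{prop:moran} applies near $\pp^{(q)}$. If $s<1$, this is case (a). If $s\ge1$, then $\alpha_c\le\alpha(0)$, so $q>0$. In this case $f(\alpha)<1$, either by the definition of $\alpha_c$ or because $f(\alpha)\le\alpha<1$. If moreover $q>1$, then $\alpha<\min\{h,\alpha_c\}\le1$. Thus case (b) applies.

Fix $\eps>0$. Since $H_\pp$ is linear and non-constant, there are positive rational vectors $\tp^-$ and $\tp^+$, arbitrarily close to $\pp^{(q)}$, with
\[
H_\pp(\tp^-)<\alpha<H_\pp(\tp^+)\qquad\text{and}\qquad H(\tp^\pm)\ge f(\alpha)-\eps.
\]
Define $\tp_{k+1}=\tp^-$ if $\sum_{j\le k}(H_\pp(\tp_j)-\alpha)\ge0$, and $\tp_{k+1}=\tp^+$ otherwise. These partial sums stay bounded. By \eqref{eq:dominant}, the resulting set $\Omega$ is contained in $R_\alpha$. Hence $\dimh R_\alpha\ge f(\alpha)-2\eps$, and so $\dimh R_\alpha\ge f(\alpha)$. Since $R_\alpha\subset D_\alpha^\A\subset U_\alpha^\A$, this proves (1) for $\alpha\le\alpha(0)$.

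Suppose now that $\alpha>\alpha(0)$, so that $s<1$ and $q<0$. If $\pi(\iii)\in R_\alpha$, then there is $C\in\N$ with $p_{\iii|_n}\le C\lambda^{\alpha n}$ for all $n$. Because $q<0$, at most $C^{-q}\lambda^{-n(q\alpha+\tau(q))}$ words of length $n$ satisfy this inequality. Hence $\dimh R_\alpha\le f(\alpha)$.

To see that $\dimh D_\alpha^\A=s$, add the uniform vector $\tp^0$ to $\QQ=\{\tp^-,\tp^+\}$. It satisfies $H(\tp^0)=s$ and $H_\pp(\tp^0)=\alpha(0)<\alpha$. Form a new sequence by writing, successively for $k=1,2,\dots$, first $k^2$ copies of $\tp^0$ and then the first $k$ terms of the sequence defined above. Along the new sequence, the sums of $H_\pp(\tp_j)-\alpha$ over intervals of indices are bounded above, because all but finitely many runs of $\tp^0$ outweigh the piece which follows them. These sums are also bounded below along a family of arbitrarily long intervals. By \eqref{eq:dominant}, $\dima(\mu,x)=\alpha$ on the resulting set $\Omega$. Since $\tp^0$ has frequency one, $\dimh\Omega\ge s-\eps$. This completes the proof of (1).

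For (2), recall that $\dimh X\le\min\{1,s\}$ and that the sets $U_\alpha^\A$ increase with $\alpha$. If $h\le1$, then $\alpha_{\min}<\alpha_c$ and $\barf(\alpha_c)=\min\{1,s\}$, so (2) follows from (1) by continuity. If $h>1$, then $\mu$ is absolutely continuous by Theorem \ref{thm:ac}. By Lebesgue's differentiation theorem, $\mu$-almost every point lies in $R_1\subset D_1^\A$. Hence $\dimh D_1^\A=1$, which gives (2).

In (3) we have $\alpha<1$, and $q\alpha+\tau(q)\to-\infty$ as $q\to\infty$. So $U_\alpha^\A=\emptyset$ by Proposition \ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bernoulli}]
Apply Theorem \ref{thm:main} with $\Lambda=\{0,1\}$. The assumptions on $\lambda$ and $p$ say that $\alpha_{\min}<1<h$. Thus $\alpha_c=1$ and $\barf=f$ on $[\alpha_{\min},1]$. With two digits, $\tp$ is determined by $\alpha=H_\pp(\tp)$, so $f(\alpha)=H(\tp)$. This gives (1). For (2), note that $f(1)<1$ because $h\ne1$, and that $\dimh D_1^\A=1$ was shown above.
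\end{proof}

\begin{remark}
The upper bounds use only exponential separation, but Proposition \ref{prop:sprinkle} needs more. When $s<1$, applying it with $W=\Lambda^N$ and uniform $\nu$ shows that $\bigcup_{i\ne j}\varphi_i(X)\cap\varphi_j(X)$ has upper box dimension at most $s-\gamma$. Simon and Xiao \cite{SX} prove a bound of this kind for almost every parameter in transversal families. They also show that for $\lambda=1/4$ and the digits $0$, $1$ and $\sum_{k\ge0}4^{-2^k}$, exponential separation holds while this set has dimension $s$. The lacunary expansion in their example is the kind of relation that (F) excludes. This does not rule out that Theorem \ref{thm:main} holds for such systems.
\end{remark}

\begin{remark}
Several questions remain. We have not verified (F) for any particular $\lambda>1/2$, so Theorem \ref{thm:bernoulli} provides no explicit parameter. We do not treat the endpoint $\alpha=\alpha_{\min}$ when it lies below $\alpha_c$. For $\alpha\ge\alpha_c$ we determine the dimension of the sublevel sets, but not in general that of the level sets. Finally, the proof of Proposition \ref{prop:sprinkle} subtracts words letter by letter, and this is not possible when the contraction ratios are unequal.
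\end{remark}

\end{document}
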